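# Spectral asymptotics for arbitrary local boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a second-order symmetric strongly elliptic operator on a bounded smooth domain. We study all its lower bounded selfadjoint realizations that have form domain in $H^1$ and a local boundary condition. These include Dirichlet conditions on arbitrary Borel sets, and Robin conditions with infinite measures or form-bounded distributions as coefficients. We prove a zero-one law: at high frequency, such a condition acts as the Dirichlet condition on a measurable set $E$ and as the Neumann condition on the complement $F$. Consequently the s-numbers of the difference of any two of the resolvents have Weyl asymptotics, with a constant given by an integral over $F_1\triangle F_2$. For $A=-\Delta$, under the usual non-periodicity condition on billiards, we show that Weyl's two-term formula holds for every such realization, with second term proportional to $|F|-|E|$.

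## Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain, with boundary $\Sigma$ of dimension $m=n-1$, and let
$$
Au=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_ku)+a_0u,\qquad a(u,v)=\sum_{j,k=1}^n(a_{jk}\partial_ku,\partial_jv)+(a_0u,v).\tag{0.1}
$$
The coefficients are real and in $C^\infty(\overline\Omega)$, and $(a_{jk})$ is symmetric and positive definite. We write $\gamma_0u$ for the boundary value and $\nu u$ for the interior conormal derivative. The Dirichlet and Neumann realizations are $A_\gamma$ and $A_\nu$.

Two classical formulas measure the influence of a boundary condition on the spectrum. The first concerns s-numbers. When $\widetilde A$ is defined by a Robin condition $\nu u=b\gamma_0u$ with smooth $b$,
$$
s_j\big((\widetilde A-\lambda)^{-1}-(A_\gamma-\lambda)^{-1}\big)\,j^{2/m}\to c\quad\text{for }j\to\infty.\tag{0.2}
$$
The upper bound goes back to Birman [B62], and the limit to Grubb [G74] and Birman and Solomiak [BS80]. Grubb [G11] extended (0.2) to $b\in L_\infty(\Sigma)$. Improving on Behrndt et al. [BLLLP10], she also found asymptotics of order $j^{-3/m}$ for the difference of two Robin resolvents with piecewise Hölder coefficients. The mixed problem with a smooth interface is treated in [G11a], [G15]. Rozenblum [R24] obtained estimates and asymptotics for classes of rough coefficients and measures.

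The second formula concerns the number $N(k^2)$ of eigenvalues below $k^2$, for $A=-\Delta$. Let $c_l$ be $(2\pi)^{-l}$ times the volume of the unit ball in $\mathbb R^l$. Call $\Omega$ *non-periodic* if the periodic points of its billiard map have measure zero. For such domains Ivrii [I80] proved Weyl's conjecture
$$
N(k^2)=c_n|\Omega|k^n\mp\tfrac14c_m|\Sigma|k^m+o(k^m),\tag{0.3}
$$
with $-$ for $A_\gamma$ and $+$ for $A_\nu$; see also [SV97]. Frank and Larson [FL24] have two-term formulas for Riesz means with rough Robin coefficients. For the frequency-dependent condition $\nu u=ck\gamma_0u$, the second coefficient varies continuously with $c$ (Hassell and Ivrii [HI17]).

In these results the boundary condition is a subordinate perturbation of the Neumann condition, or it has a regular geometry. A general local condition may have structure on all scales near every point. In view of [HI17], one could then expect intermediate or oscillating constants in (0.2) and (0.3). The purpose of this paper is to show that this never happens.

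We call $\widetilde A$ a **local realization** if it is defined by a closed, lower bounded form
$$
\widetilde a(u,v)=a(u,v)+\beta(\gamma_0u,\gamma_0v)\quad\text{on }V=\{u\in H^1(\Omega)\mid\gamma_0u\in X\}.\tag{0.4}
$$
Here $X$ is a subspace of $H^{1/2}(\Sigma)$, not necessarily closed, $\beta$ is a Hermitian form on $X$, and we require
$$
fX\subset X,\qquad\beta(f\varphi,\psi)=\beta(\varphi,\bar f\psi)\quad\text{for all }f\in C^\infty(\Sigma).\tag{0.5}
$$
The closure of $X$ in $L_2(\Sigma)$ is invariant under multiplication by smooth functions, hence by bounded ones. It therefore equals $L_2(F)$ for a measurable set $F$, unique up to null sets. We call $F$ the **free set** of $\widetilde A$, and put $E=\Sigma\setminus F$.

**Theorem 0.1.** *Let $\widetilde A_1,\widetilde A_2$ be local realizations with free sets $F_1,F_2$, and let $\lambda$ lie in both resolvent sets. Then*
$$
s_j\big((\widetilde A_1-\lambda)^{-1}-(\widetilde A_2-\lambda)^{-1}\big)\,j^{2/m}\to C(F_1\triangle F_2)^{2/m}\quad\text{for }j\to\infty,\tag{0.6}
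$$
*where $C(S)$ is the integral (2.8) over $S$. For $A=-\Delta$, $C(S)=2^{-m/2}c_m|S|$.*

**Theorem 0.2.** *Let $A=-\Delta$ and let $\Omega$ be non-periodic. Then every local realization satisfies*
$$
N(k^2)=c_n|\Omega|k^n+\tfrac14c_m\big(|F|-|E|\big)k^m+o(k^m).\tag{0.7}
$$

A proof that all smooth planar domains are non-periodic has been announced in [IC26]. Granting it, Weyl's conjecture holds in the form (0.7) for every smooth planar domain and every local realization. We also obtain the asymptotics of order $j^{-3/m}$ for bounded perturbations of an arbitrary local realization (Theorem 2.5).

Both theorems rest on Proposition 2.3, which identifies the principal part of the boundary operator in the Krein resolvent formula. Its proof uses that the Cauchy data form a module over $C^\infty(\Sigma)$: a single pair of Cauchy data, multiplied by eigenfunctions of the boundary Laplacian, gives enough approximate solutions. For Theorem 0.2 we must also find the eigenvalue distribution of the Helmholtz Dirichlet-to-Neumann operator compressed to $L_2(F)$. It is a superposition of Cauchy distributions, as in the case $F=\Sigma$ of [HI17].

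We do not treat nonsmooth boundaries or form domains larger than $H^1(\Omega)$, and we use (0.3) for $A_\gamma$ as a known result. For pseudodifferential operators ($\psi$do's) with a parameter we refer to [G96] and [Z12].

## 1. Local realizations

**Examples.** Let $\mu\ge0$ be a Borel measure on $\Sigma$, possibly infinite, that vanishes on sets of capacity zero. Take $X=H^{1/2}(\Sigma)\cap L_2(\mu)$, with quasi-continuous representatives, and $\beta(\varphi,\psi)=\int\varphi\bar\psi\,d\mu$. This defines a local realization; cf. Arendt and Warma [AW03]. It covers all measurable Robin coefficients $b\colon\Sigma\to[0,\infty]$ and the Dirichlet condition on any Borel set $S$. One may add to $\beta$ any real distribution whose form has relative bound less than 1.

If $\mu$ is finite, then $F=\Sigma$. For the Dirichlet condition on $S$, with the Neumann condition elsewhere, $S\subset E\subset\overline S$ up to null sets. In general $E$ is neither $S$ nor $\overline S$. For instance, if $S$ is open and dense with small capacity, let $U$ be its capacitary potential. Then $(1-U)_+\in V$, so $|E|$ is small.

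In the other direction, let $\Omega$ be the disk, and let $S_j$ consist of $2^j$ equidistant arcs of length $4^{-j}$. The Poincaré inequality on boundary squares of side $2^{-j}$ gives
$$
\|\gamma_0u\|_0^2\le C\big(j2^{-j}\|u\|_1^2+2^j\|\gamma_0u\|^2_{L_2(S_j)}\big).
$$
So the coefficient $b=\sum_{j\ge j_0}4^j1_{S_j}$ has $E=\Sigma$, although it is finite a.e. and vanishes outside a set of arbitrarily small measure.

Now fix a local realization. By the closed graph theorem, $V$ with the form norm is continuously embedded in $H^1(\Omega)$. Hence there are $c>0$ and $\varkappa_0\ge1$ with
$$
\widetilde a(u,u)+\varkappa^2\|u\|_0^2\ge c\big(\|u\|_1^2+\varkappa^2\|u\|_0^2\big)\quad\text{for }u\in V,\ \varkappa\ge\varkappa_0.\tag{1.1}
$$
We take $\varkappa_0$ so large that this also holds for $a$ on $H^1(\Omega)$.

For $z\notin\sigma(A_\gamma)$, let $K(z)$ be the Poisson operator of the Dirichlet problem for $A-z$, and let $P(z)=-\nu K(z)$. Then
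$$
\langle P(z)\varphi,\psi\rangle=a(K(z)\varphi,v)-z(K(z)\varphi,v)\quad\text{when }v\in H^1(\Omega),\ \gamma_0v=\psi.\tag{1.2}
$$
Write $K_\varkappa=K(-\varkappa^2)$, $P_\varkappa=P(-\varkappa^2)$ and $\Lambda_\varkappa=(\varkappa^2-\Delta_\Sigma)^{1/2}$. The operator $P_\varkappa$ is parameter-elliptic of order 1. Thus, for each $s\in\mathbb R$ and $f\in C^\infty(\Sigma)$, the operators
$$
\Lambda_\varkappa^{s-1}P_\varkappa\Lambda_\varkappa^{-s},\qquad\Lambda_\varkappa^{s}P_\varkappa^{-1}\Lambda_\varkappa^{1-s},\qquad[P_\varkappa,f]\tag{1.3}
$$
are bounded in $L_2(\Sigma)$, uniformly for $\varkappa\ge\varkappa_0$.

By (1.2), $V$ is the orthogonal sum of $H^1_0(\Omega)$ and $K_\varkappa X$ for the form in (1.1). So $X$ is a Hilbert space with the scalar product $\langle P_\varkappa\varphi,\psi\rangle+\beta(\varphi,\psi)$. Define $R_\varkappa\colon H^{-1/2}(\Sigma)\to X$ by
$$
\langle P_\varkappa R_\varkappa g,\psi\rangle+\beta(R_\varkappa g,\psi)=\langle g,\psi\rangle\quad\text{for all }\psi\in X.
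$$
The orthogonal decomposition gives the Krein formula
$$
(\widetilde A+\varkappa^2)^{-1}=(A_\gamma+\varkappa^2)^{-1}+K_\varkappa R_\varkappa K_\varkappa^*.\tag{1.4}
$$
The boundary condition itself is expressed by the space
$$
\mathcal C=\{(w,\sigma)\in X\times H^{-1/2}(\Sigma)\mid\beta(w,\psi)=\langle\sigma,\psi\rangle\text{ for all }\psi\in X\},
$$
which does not depend on $\varkappa$.

**Lemma 1.1.**

1° *$\Lambda_\varkappa^{1/2}R_\varkappa\Lambda_\varkappa^{1/2}$ is bounded in $L_2(\Sigma)$, uniformly for $\varkappa\ge\varkappa_0$. On $L_2(\Sigma)$, $R_\varkappa\ge0$ and $R_\varkappa=R_\varkappa1_F$.*

2° *For $(w,\sigma)\in\mathcal C$ and $f\in C^\infty(\Sigma)$,*
$$
R_\varkappa\big(P_\varkappa(wf)+\sigma f\big)=wf.\tag{1.5}
$$

3° *The first components of the elements of $\mathcal C$ are dense in $L_2(F)$.*

*Proof.* By (1.1) and the trace inequality with parameter, the norm of $\varphi$ in $X$ dominates $\|\Lambda_\varkappa^{1/2}\varphi\|_0$ uniformly. This gives the bound in 1°. On $L_2(\Sigma)$ we have $R_\varkappa=\iota\iota^*$, where $\iota\colon X\to L_2(\Sigma)$ is the inclusion. Since $X\subset L_2(F)$, the rest of 1° follows.

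By (0.5), $\beta(fw,\psi)=\langle\sigma,\bar f\psi\rangle=\langle f\sigma,\psi\rangle$. This shows 2°.

For $w=R_\varkappa g$, the pair $(w,g-P_\varkappa w)$ lies in $\mathcal C$. These $w$ are dense in $X$, since an element of $X$ orthogonal to all of them is annihilated by every $g\in H^{-1/2}(\Sigma)$. This shows 3°. ∎

## 2. Spectral estimates

We shall use the standard perturbation argument for spectral asymptotics (cf. [G84], Lemma 4.2), in a form that allows operators of large norm but small rank. It amounts to convergence in measure.

Let $n(s;T)$ be the dimension of the spectral subspace of $|T|$ for $]s,\infty[$. For selfadjoint $T$, let $n_\pm(s;T)$ be that of $\pm T$. For a family $T=(T_r)$ of bounded operators, with $r\to\infty$, set
$$
d(T)=\inf\{\varepsilon>0\mid\limsup_{r\to\infty}r^{-m}n(\varepsilon;T_r)\le\varepsilon\}.
$$
We call $T$ *tight* if $\limsup_r r^{-m}n(M;T_r)\to0$ for $M\to\infty$. Uniformly bounded families are tight. So is $r^tQ_r$, when $t>0$ and $Q_r$ is uniformly bounded from $L_2(\Sigma)$ to $H^t(\Sigma)$. The Schatten norms are denoted $\|\cdot\|_{\mathcal C_p}$.

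**Lemma 2.1.**

1° *$d$ is subadditive and $d(T^*)=d(T)$. Each of the numbers*
$$
\limsup\|T_r\|,\qquad\limsup r^{-m}\operatorname{rank}T_r,\qquad\limsup\big(r^{-m}\|T_r\|_{\mathcal C_p}^p\big)^{1/(p+1)}
$$
*is an upper bound for $d(T)$.*

2° *Sums, products and $d$-limits of tight families are tight. If $S$ is tight and $d(T^{(l)})\to0$, then $d(ST^{(l)})\to0$ and $d(T^{(l)}S)\to0$.*

3° *Let $d(T-T^{(l)})\to0$. Suppose that $r^{-m}n(s;T_r^{(l)})\to\Phi_l(s)$ for all but countably many $s>0$, and that $\Phi_l\to\Phi$ pointwise with $\Phi$ continuous. Then $r^{-m}n(s;T_r)\to\Phi(s)$ for all $s>0$. The same holds for $n_\pm$ when the families are selfadjoint.*

*Proof.* All statements follow from $n(s;T)\le s^{-p}\|T\|^p_{\mathcal C_p}$ and Ky Fan's inequalities
$$
n(s+s';S+T)\le n(s;S)+n(s';T),\qquad n(ss';ST)\le n(s;S)+n(s';T).
$$
The first of these also holds for $n_\pm$. ∎

Let $\Pi_\rho$ be the spectral projection of $\Lambda_1$ for $[1,\rho]$.

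**Lemma 2.2.**

1° *For $|s|\le1$ and $u\in H^s(\Sigma)$,*
$$
\|\Lambda_1^su\,\Pi_\rho\|_{\mathcal C_2}\le C\rho^{m/2+|s|}\|u\|_s.\tag{2.1}
$$

2° *Let $b_l\to b$ in $L_2(\Sigma)$ with $\sup_l\|b_l\|_\infty<\infty$, and let $Q_r$ be uniformly bounded from $L_2(\Sigma)$ to $H^t(\Sigma)$, $t>0$. Then $d(r^t(b_l-b)Q_r)\to0$.*

*Proof.* For any $Y\colon L_2\to L_\infty$ one has
$$
\|uY\|_{\mathcal C_2}\le\|u\|_0\|Y\|_{L_2\to L_\infty}.\tag{2.2}
$$
The Sobolev inequality $\|f\|_\infty\le C\|f\|_0^{1/2}\|f\|_m^{1/2}$ shows that $\Pi_\rho$ and $\rho^{-1}\nabla\Pi_\rho$ have norm $O(\rho^{m/2})$ from $L_2$ to $L_\infty$. This gives (2.1) for $s=0,1$. For $s=-1$, write $u=u_0+\operatorname{div}U$ with $u_0,U\in L_2$, and use
$$
uf=u_0f+\operatorname{div}(fU)-U\cdot\nabla f.
$$
The other values of $s$ follow by interpolation.

For 2°, insert $1=\Pi_{Mr}+(1-\Pi_{Mr})$ to the left of $Q_r$. The second term has norm $O(M^{-t})$, uniformly in $l$. The first is the product of $(b_l-b)\Pi_{Mr}$ and the tight family $r^tQ_r$. For fixed $M$ it tends to 0 in $d$, by (2.1) and Lemma 2.1. ∎

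We can now prove the zero-one law.

**Proposition 2.3.** *Let $\varkappa=\varkappa(r)$ be any function with $\varkappa_0\le\varkappa(r)\le r$. Then*
$$
d\big(r(R_\varkappa-1_FP_\varkappa^{-1})\big)=0.\tag{2.3}
$$

*Proof.* We omit the index $\varkappa$ on $R$, $P$ and $\Lambda$. By Lemma 1.1 and (1.3), the families $r^{1/2}R\Lambda^{1/2}$, $rR$ and $rP^{-1}$ are tight. Fix $M\ge1$ and let $\Pi=\Pi_{Mr}$. We first show that
$$
d\big((RP-1_F)\Pi\big)=0.\tag{2.4}
$$

Let $\eta>0$. By Lemma 1.1.3° there is a pair $(w,\sigma)\in\mathcal C$ with $\|w-1_F\|_0<\eta$. Choose smooth functions $w',\sigma'$ with $\|w-w'\|_{1/2}<\eta$ and $\|\sigma-\sigma'\|_{-1/2}<\eta$. These choices do not depend on $r$.

By (1.5), $R(Pw+\sigma)\Pi=w\Pi$, where functions and distributions act by multiplication. Since $R=R1_F$, it follows that
$$
\begin{aligned}
(RP-1_F)\Pi={}&(w-1_F)\Pi+R(1_F-w')P\Pi-R\big([P,w']+\sigma'\big)\Pi\\
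&-R\big(P(w-w')+\sigma-\sigma'\big)\Pi.
\end{aligned}\tag{2.5}
$$
We estimate the four terms, with constants $C$ that depend on $M$ but not on $\eta$ or $r$.

The first term has $\mathcal C_2$-norm at most $C\eta r^{m/2}$, by (2.1).

The second is $rR$ times $r^{-1}(1_F-w')P\Pi$. By (1.3) and $\varkappa\le r$, the norm of $P\Pi$ from $L_2$ to $H^s$ is $O(r^{s+1})$ for $s\ge0$. Its norm from $L_2$ to $L_\infty$ is therefore $O(r^{m/2+1})$. By (2.2), the second factor has $\mathcal C_2$-norm at most $C\eta r^{m/2}$.

The third term is $rR$ times an operator whose norm tends to 0 for $r\to\infty$, by (1.3).

The fourth is $r^{1/2}R\Lambda^{1/2}$ times
$$
-r^{-1/2}\Lambda^{-1/2}\big(P(w-w')+\sigma-\sigma'\big)\Pi.
$$
By (1.3), the $\mathcal C_2$-norm of this factor is at most
$$
Cr^{-1/2}\Big(\|\Lambda_1^{1/2}(w-w')\Pi\|_{\mathcal C_2}+\varkappa^{1/2}\|(w-w')\Pi\|_{\mathcal C_2}+\|\Lambda_1^{-1/2}(\sigma-\sigma')\Pi\|_{\mathcal C_2}\Big),
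$$
which is at most $C\eta r^{m/2}$ by (2.1).

Letting $\eta\to0$, we obtain (2.4) from Lemma 2.1.

Finally, write
$$
r(R-1_FP^{-1})=(RP-1_F)\Pi\,rP^{-1}+rRP(1-\Pi)P^{-1}-r1_F(1-\Pi)P^{-1}.\tag{2.6}
$$
The first term has $d=0$, by (2.4). The last has norm $O(M^{-1})$. The middle term equals
$$
\big(r^{1/2}R\Lambda^{1/2}\big)\big(\Lambda^{-1/2}P\Lambda^{-1/2}\big)\big(r^{1/2}\Lambda^{-1/2}(1-\Pi)\big)\big(\Lambda P^{-1}\big).
$$
Here the first factor is tight, the third has norm $O(M^{-1/2})$, and the other two are uniformly bounded. Now let $M\to\infty$. ∎

Locality is essential here. For $X=H^{1/2}(\Sigma)$ and $\beta(\varphi,\psi)=c\langle P_\varkappa\varphi,\psi\rangle$ with $c>0$ and fixed $\varkappa$, one has $R_\varkappa=(1+c)^{-1}P_\varkappa^{-1}$.

In the rest of this section $\varkappa$ is fixed and large, and $P=P_\varkappa$. The operator $K_\varkappa^*K_\varkappa$ is a positive elliptic $\psi$do of order $-1$. Its square root $Q$ is a classical $\psi$do of order $-\frac12$, by Seeley [S67]. Thus
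$$
K_\varkappa=UQ,\quad\text{with }U\colon L_2(\Sigma)\to L_2(\Omega)\text{ isometric}.\tag{2.7}
$$
Let $p^0$ and $q^0$ be the principal symbols of $P$ and $Q$, and put
$$
C(S)=\frac1{m(2\pi)^m}\int_S\int_{|\xi|=1}\big((q^0)^2/p^0\big)^{m/2}\,d\omega(\xi)\,dx.\tag{2.8}
$$
For $A=-\Delta$ one has $p^0=|\xi|$ and $(q^0)^2=(2|\xi|)^{-1}$. The next theorem contains Theorem 0.1.

**Theorem 2.4.** *The operator $G=(\widetilde A_1-\lambda)^{-1}-(\widetilde A_2-\lambda)^{-1}$ satisfies (0.6). For real $\lambda$, its positive and negative eigenvalues satisfy*
$$
\lambda_j^+(G)j^{2/m}\to C(F_1\setminus F_2)^{2/m},\qquad-\lambda_j^-(G)j^{2/m}\to C(F_2\setminus F_1)^{2/m},\tag{2.9}
$$
*where a finite sequence of eigenvalues is continued by zeros.*

*Proof.* First let $\lambda=-\varkappa^2$. By (1.4) and (2.7), $G=UG'U^*$ with $G'=Q(R_1-R_2)Q$, where $R_i$ belongs to $\widetilde A_i$. Put $b=1_{F_1}-1_{F_2}$, and choose smooth real $b_l$ with $|b_l|\le1$ and $b_l\to b$ in $L_2(\Sigma)$. Since $r^{1/2}Q$ is tight, Proposition 2.3 and Lemma 2.2.2° give
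$$
d\big(r^2(G'-Qb_lP^{-1}Q)\big)\to0.
$$
The operator $Qb_lP^{-1}Q$ is a classical $\psi$do of order $-2$, with principal symbol $b_l(q^0)^2/p^0$. It differs from its real part by an operator of order $-3$.

We apply the Weyl formula for classical $\psi$do's of negative order ([G84], Lemma 4.5), and then Lemma 2.1.3°. This gives
$$
r^{-m}n_+(s;r^2G)\to s^{-m/2}C(F_1\setminus F_2),\qquad r^{-m}n_-(s;r^2G)\to s^{-m/2}C(F_2\setminus F_1).
$$
These limits are equivalent to (2.9), and their sum gives (0.6).

For another $\lambda$, the resolvent identity gives
$$
G(\lambda)=(1+S_1)G(-\varkappa^2)(1+S_2)
$$
with compact $S_1,S_2$. A fixed compact operator has $d=0$, and $r^2G(-\varkappa^2)$ is tight. Hence $d(r^2(G(\lambda)-G(-\varkappa^2)))=0$, and the limits are unchanged. ∎

When the free sets agree, the limit in (0.6) is zero. For bounded perturbations we can give the exact order. For complex $b\in L_\infty(\Sigma)$, let $\widetilde A_b$ be defined by the form $\widetilde a(u,v)+(b\gamma_0u,\gamma_0v)$ on $V$.

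**Theorem 2.5.** *Let $\widetilde A$ be a local realization with free set $F$, and let $b_1,b_2\in L_\infty(\Sigma)$. For $\lambda$ in both resolvent sets,*
$$
s_j\big((\widetilde A_{b_1}-\lambda)^{-1}-(\widetilde A_{b_2}-\lambda)^{-1}\big)\,j^{3/m}\to C_1^{3/m},
$$
*where*
$$
C_1=\frac1{m(2\pi)^m}\int_F\int_{|\xi|=1}\big(|b_1-b_2|\,(q^0/p^0)^2\big)^{m/3}\,d\omega(\xi)\,dx.
$$

*Proof.* Let $R=R_\varkappa$. Its norm in $L_2(\Sigma)$ is $O(\varkappa^{-1})$. So for large $\varkappa$, (1.4) holds for $\widetilde A_b$ with $R$ replaced by
$$
R_b=(1+Rb)^{-1}R=R-RbR+RbRbR_b.
$$
Since $r^3RbRbR_b$ is tight, $d(r^2RbRbR_b)=0$. By Proposition 2.3,
$$
d\Big(r^3Q\big(R_{b_1}-R_{b_2}-1_FP^{-1}(b_2-b_1)1_FP^{-1}\big)Q\Big)=0.
$$
Approximate $1_F$ and $(b_2-b_1)1_F$ by smooth functions, using Lemma 2.2.2°, and conclude as in the proof of Theorem 2.4. ∎

## 3. The second term in Weyl's law

Now let $A=-\Delta$ and let $\Omega$ be non-periodic. We take $r=\varkappa=k$ and $h=1/k$, and use semiclassical $\psi$do's on $\Sigma$. Put $L=(1-h^2\Delta_\Sigma)^{1/2}$, so that $hP_k=L+O(h)$, with the remainder estimated in the $L_2$ operator norm.

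Counting functions are step functions, continuous from the left. It therefore suffices to consider $k^2\notin\sigma(A_\gamma)$. For $0\le\tau\le1$ define
$$
T_\tau=h\big(P(-k^2)-P((k+i\tau)^2)\big),\qquad\mathcal R=kR_k.
$$
The operator $T_0$ is a selfadjoint $\psi$do of order $-1$, but its norm is not uniformly bounded.

By (1.2), $V$ is the direct sum of $H_0^1(\Omega)$ and $K(k^2)X$, and the sum is orthogonal for the form $\widetilde a-k^2$. The negative index of this form on $H^1_0(\Omega)$ is the Dirichlet counting function $N_\gamma(k^2)$. On the second summand it is the negative index on $X$ of
$$
hP(k^2)+h\beta=(hP_k+h\beta)-T_0.
$$
The Birman–Schwinger principle then gives
$$
N(k^2)-N_\gamma(k^2)=n_+\big(1;\mathcal R^{1/2}T_0\mathcal R^{1/2}\big).\tag{3.1}
$$

**Lemma 3.1.** *$d(T_0-T_\tau)\to0$ for $\tau\to0$.*

*Proof.* Let $u_j$ be orthonormal Dirichlet eigenfunctions with eigenvalues $k_j^2$, and let $\psi_j=\nu u_j$. Rellich's identity gives $\|\psi_j\|_0\le Ck_j$. By Green's formula,
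$$
K(z)\varphi=\sum_j\frac{(\varphi,\psi_j)}{k_j^2-z}\,u_j,\qquad P(z)-P(z')=(z'-z)K(\bar z')^*K(z).
$$
With $z=(k+i\tau)^2$ we thus have
$$
T_\tau-T_0=h(z-k^2)\sum_j\frac{(\,\cdot\,,\psi_j)\psi_j}{(k_j^2-k^2)(k_j^2-z)},\qquad|h(z-k^2)|\le3\tau.
$$
Let $0<\delta<1$, and split the sum into three parts.

The terms with $|k_j-k|\le\delta$ have total rank at most $(C\delta+o(1))k^m$, by (0.3).

The terms with $k_j>2k$ form an operator of norm at most $C\tau\|K_k\|^2\le C\tau$.

The remaining terms have total trace norm at most
$$
C\tau\sum_{|k_j-k|>\delta,\ k_j\le2k}|k_j-k|^{-2}\le C\tau\delta^{-2}k^m,
$$
since by (0.3) each unit interval in $[0,2k]$ contains $O(k^m)$ of the $k_j$.

Hence $d(T_0-T_\tau)\le C(\delta+\tau+\tau^{1/2}\delta^{-1})$. Take $\delta=\tau^{1/4}$. ∎

For $\tau>0$, $T_\tau$ can be described by geometrical optics. For $\varrho=(x,\xi)\in T^*\Sigma$ set
$$
t(\varrho)=\begin{cases}(1+|\xi|^2)^{1/2}-(|\xi|^2-1)^{1/2},&|\xi|\ge1,\\(1+|\xi|^2)^{1/2}+i\eta(\varrho),&|\xi|<1,\end{cases}\qquad\eta(\varrho)=(1-|\xi|^2)^{1/2}.
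$$
Let $\mathcal B$ be the billiard map on $\{|\xi|<1\}$. It is defined at $\varrho$ when the corresponding inward ray next meets $\Sigma$ transversally, at a distance that we denote by $\ell(\varrho)$.

We say that a bounded family $f=(f_h)$ in $L_2(\Sigma)$ *concentrates at* $\varrho$ if $\operatorname{Op}(b)f-b(\varrho)f\to0$ for all $b\in C_c^\infty(T^*\Sigma)$. Families concentrating at different points are asymptotically orthogonal.

**Lemma 3.2.** *Fix $\tau>0$.*

1° *$T_\tau$ is uniformly bounded in $L_2(\Sigma)$, and $\operatorname{Im}T_\tau\ge0$.*

2° *If $f$ concentrates at a point $\varrho$ with $|\xi|>1$, then $T_\tau f=t(\varrho)f+o(1)$.*

3° *If $f$ concentrates at a point $\varrho$ where $\mathcal B$ is defined, there is a family $f'$ concentrating at $\mathcal B\varrho$ such that*
$$
T_\tau(f+f')=t(\varrho)f+\overline{t(\mathcal B\varrho)}f'+o(1),\qquad\eta(\mathcal B\varrho)\|f'\|^2=e^{-2\tau\ell(\varrho)}\eta(\varrho)\|f\|^2+o(1).\tag{3.2}
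$$

*Proof.* Let $z=(k+i\tau)^2$ and $\mathcal P=hP(z)$. For smooth $\varphi$ and $u=K(z)\varphi$, (1.2) gives
$$
2\tau\|u\|^2=-\operatorname{Im}(\mathcal P\varphi,\varphi),\qquad\|h\nabla u\|^2\le\|u\|^2+h|(\mathcal P\varphi,\varphi)|.
$$
The first identity shows that $\operatorname{Im}T_\tau\ge0$. Rellich's identity, for a vector field equal to the normal on $\Sigma$, gives
$$
\|\mathcal P\varphi\|^2\le C\big(\|L\varphi\|^2+\|u\|^2+\|h\nabla u\|^2\big).
$$
Together these imply
$$
\|\mathcal P\varphi\|\le C_\tau\|L\varphi\|.\tag{3.3}
$$

Next we use the two standard parametrices for the Dirichlet problem away from glancing; see [GM79] and [SV97] for the transversal reflection, and [V15] for the elliptic region. Both solve $(-\Delta-z)u=O(h^\infty)$. Since $\|(A_\gamma-z)^{-1}\|\le(2k\tau)^{-1}$, correcting them to exact solutions changes $\nu u$ by $O(h^\infty)$.

In the elliptic region, let $b$ be a symbol of order 0 that vanishes near $\{|\xi|\le1\}$. The boundary layer parametrix gives
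$$
\mathcal P\operatorname{Op}(b)=\operatorname{Op}\big(b(|\xi|^2-1)^{1/2}\big)+O(h),
$$
with the remainder estimated in the $L_2$ operator norm. So $T_\tau\operatorname{Op}(b)=\operatorname{Op}(bt)+O(h)$. This proves 2°, and together with (3.3) it proves 1°.

For 3°, by 1° we may replace $f$ by $\operatorname{Op}(b)f$, where $b$ is supported near $\varrho$ and equals 1 there. The geometrical optics solution that leaves $\Sigma$ at $\varrho$ is microlocalized near the segment from $\varrho$ to $\mathcal B\varrho$. Its boundary value is $f+f'+O(h^\infty)$, where $f'$ is the image of $f$ under a Fourier integral operator associated with $\mathcal B$. By Egorov's theorem, $f'$ concentrates at $\mathcal B\varrho$.

For this solution, $-h\nu u=-i\eta(\varrho)f+i\eta(\mathcal B\varrho)f'+o(1)$. This gives the first relation in (3.2). The second follows from the transport equation: the flux is conserved along the ray, apart from the damping factor $e^{-2\tau\ell(\varrho)}$. ∎

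Lemmas 3.1 and 3.2 show in particular that $T_0$ is tight.

For $\operatorname{Im}\zeta>0$, let $\pi_\zeta$ be the Cauchy distribution on $\mathbb R$ with center $\operatorname{Re}\zeta$ and width $\operatorname{Im}\zeta$. For real $\zeta$, let $\pi_\zeta=\delta_\zeta$. Then
$$
\int\frac{d\pi_\zeta(y)}{y-z}=\frac1{\zeta-z}\quad\text{for }\operatorname{Im}z<0.\tag{3.4}
$$

**Proposition 3.3.** *Let $B=\phi\,\theta(L)\,\phi$, with real $\phi\in C^\infty(\Sigma)$ and real $\theta\in C_c^\infty(\mathbb R)$, and let $b$ be its principal symbol. For all but countably many $s>0$,*
$$
h^mn_+(s;BT_0B)\to(2\pi)^{-m}\int_{T^*\Sigma}\pi_{b^2t}\big(\,]s,\infty[\,\big)\,d\varrho.\tag{3.5}
$$

*Proof.* Fix $\tau>0$ and put $Y_\tau=BT_\tau B$. This operator has rank $O(h^{-m})$. We first show that, for each integer $p\ge1$,
$$
(2\pi h)^m\operatorname{tr}Y_\tau^p\to\int_{T^*\Sigma}(b^2t)^p\,d\varrho.\tag{3.6}
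$$

Call a point $\varrho$ with $|\xi|<1$ *good* if all the iterates $\varrho_j=\mathcal B^j\varrho$, $j\ge1$, are defined, differ from $\varrho$, and accumulate at $\varrho$. Iterates of good points are good. The map $\mathcal B$ is defined almost everywhere and preserves a finite measure. So almost every point with $|\xi|<1$ is good, by Poincaré recurrence and non-periodicity.

Let $f$ concentrate at a good point $\varrho$. Applying (3.2) $J$ times gives
$$
T_\tau f=t(\varrho)f+\sum_{j=1}^Jf_j\pm T_\tau f^{(J)}+o(1),
$$
where $f_j$ concentrates at $\varrho_j$ and
$$
\|f^{(J)}\|^2=\frac{\eta(\varrho)}{\eta(\varrho_J)}\exp\Big(-2\tau\sum_{j=0}^{J-1}\ell(\varrho_j)\Big)\|f\|^2+o(1).
$$
By recurrence, $\sum_j\ell(\varrho_j)=\infty$, and $\eta(\varrho_J)\to\eta(\varrho)$ along a subsequence. So the last term in the expansion can be made arbitrarily small.

We repeat this for each factor of $Y_\tau^p$. Then $Y_\tau^pf$ is the sum of $(b^2t)(\varrho)^pf$, finitely many families concentrating at later iterates of $\varrho$, and an arbitrarily small remainder. Consequently
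$$
(Y_\tau^pf,f)-(b^2t)(\varrho)^p\|f\|^2\to0.\tag{3.7}
$$
By Lemma 3.2.2°, (3.7) also holds at points with $|\xi|>1$.

Let $g_\varrho$ be normalized coherent states on $\Sigma$, and let $\chi\in C_c^\infty(T^*\Sigma)$ equal 1 near $\operatorname{supp}b$. Then, in operator norm,
$$
(2\pi h)^{-m}\int\chi(\varrho)(\,\cdot\,,g_\varrho)g_\varrho\,d\varrho=\operatorname{Op}(\chi)+o(1).
$$
Since $Y_\tau^p$ is uniformly bounded with rank $O(h^{-m})$,
$$
(2\pi h)^m\operatorname{tr}Y_\tau^p=\int\chi(\varrho)(Y_\tau^pg_\varrho,g_\varrho)\,d\varrho+o(1).
$$
Now (3.6) follows from (3.7) by dominated convergence.

For $\operatorname{Im}z<0$ and $\tau\ge0$, set
$$
S_\tau(z)=h^m\operatorname{tr}\big((Y_\tau-z)^{-1}+z^{-1}\big).
$$
Since $\operatorname{Im}Y_\tau\ge0$, we have $|S_\tau(z)|\le C|\operatorname{Im}z|^{-1}$, uniformly in $h$ and $\tau$. For $\tau>0$ and large $|z|$, expand in powers of $z^{-1}$ and use (3.6). By Vitali's theorem, it follows for all $z$ in the lower half-plane that
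$$
S_\tau(z)\to(2\pi)^{-m}\int\big((b^2t-z)^{-1}+z^{-1}\big)\,d\varrho.\tag{3.8}
$$
The limit does not depend on $\tau$.

The difference $(Y_0-z)^{-1}-(Y_\tau-z)^{-1}$ has norm at most $2|\operatorname{Im}z|^{-1}$ and rank $O(h^{-m})$. By Lemma 3.1 it tends to 0 in $d$ for $\tau\to0$. Thus $\limsup_{h\to0}|S_0(z)-S_\tau(z)|\to0$, and (3.8) holds for $\tau=0$ as well.

The function $S_0$ is the Stieltjes transform of the measure $h^m\sum_y(\delta_y-\delta_0)$, where $y$ runs over the nonzero eigenvalues of $Y_0$. These measures have bounded total variation. By (3.4) and (3.8), they converge vaguely on $\mathbb R\setminus\{0\}$ to $(2\pi)^{-m}\int\pi_{b^2t}\,d\varrho$. No mass escapes to infinity, because $T_0$ is tight. This proves (3.5). ∎

*Proof of Theorem 0.2.* Choose smooth $\phi_l$ with $0\le\phi_l\le1$ and $\phi_l\to1_F$ a.e. Choose $\theta_l\in C_c^\infty(\mathbb R)$ with $0\le\theta_l(y)\le y^{-1/2}$ and $\theta_l(y)\to y^{-1/2}$ uniformly for $y\ge1$. Set $B_l=\phi_l\theta_l(L)\phi_l\ge0$.

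By Proposition 2.3 with $\varkappa=r$, $d(\mathcal R-1_FL^{-1})=0$. Moreover, $B_l^2=\phi_l^4\theta_l(L)^2+O(h)$. So Lemma 2.2.2° gives $d(\mathcal R-B_l^2)\to0$.

The operators $\mathcal R$ and $B_l^2$ are nonnegative and uniformly bounded. Approximating the square root uniformly by polynomials, we get $d(\mathcal R^{1/2}-B_l)\to0$. Since $T_0$ is tight,
$$
d\big(\mathcal R^{1/2}T_0\mathcal R^{1/2}-B_lT_0B_l\big)\to0.\tag{3.9}
$$

The symbols $b_l^2t$ converge a.e. to $1_F(x)\hat t(\xi)$, where $\hat t=t/(1+|\xi|^2)^{1/2}$. For $|\xi|>1$ we have $0\le b_l^2t\le\hat t<1$, and $\hat t$ decreases strictly to 0 for $|\xi|\to\infty$. By dominated convergence, the right-hand side of (3.5) for $B_l$ tends to
$$
\Phi(s)=(2\pi)^{-m}|F|\int_{\mathbb R^m}\pi_{\hat t(\xi)}\big(\,]s,\infty[\,\big)\,d\xi,
$$
and $\Phi$ is continuous for $s>0$.

At $s=1$, the region $|\xi|>1$ contributes nothing. For $|\xi|<1$ we have $\operatorname{Re}\hat t=1$ and $\operatorname{Im}\hat t>0$, so $\pi_{\hat t}(\,]1,\infty[\,)=\frac12$. Hence $\Phi(1)=\frac12c_m|F|$.

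By (3.1), (3.9) and Lemma 2.1.3°,
$$
N(k^2)-N_\gamma(k^2)=\tfrac12c_m|F|\,k^m+o(k^m).
$$
Adding (0.3) for $A_\gamma$ and using $|\Sigma|=|E|+|F|$, we obtain (0.7). ∎
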